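\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Roman{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Free products govern the subgroup growth of\\ right-angled Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A right-angled Coxeter group retracts onto a free product of finite groups whenever one selects, in its defining graph, disjoint cliques $C_1,\dots,C_p$ with no edges between them. Baik, Petri and Raimbault conjectured that the best such retract determines the factorial growth rate of the number of subgroups. We prove their conjecture, with an error that is only exponential: If the group is infinite, it has $n^{(\gamma-1)n}e^{O(n)}$ subgroups of index $n$, where $\gamma$ is the maximum of $\sum_i (1-2^{-|C_i|})$. The formula extends to all graph products of finite and cyclic groups.

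The proof borrows from the local constructions used to count triangulated manifolds. We show that every action on $n$ points can be assembled with at most $\gamma n$ arbitrary gluings, while all its other gluings together are described by $O(n)$ symbols.
\end{abstract}

\section{Introduction}

In 1949 Marshall Hall \cite{Hall} computed the number $a_n(G)$ of subgroups of index $n$ in a free group $G$. In geometric terms, $a_n(G)$ counts the pointed connected covers of degree $n$ of a space with fundamental group $G$; see \cite{LS} for the theory that grew around this sequence. For groups with many covers, the first invariant to determine is the \emph{factorial growth rate}
\[
\lim_{n\to\infty}\frac{\log a_n(G)}{n\log n}.
\]
It is known for free products of finite groups \cite{Muller}, for surface groups \cite{MP}, and for Fuchsian groups \cite{LiSh}. When such a group has negative Euler characteristic $\chi$, the rate is $-\chi$. This rule breaks down in dimension three, where hyperbolic lattices have $\chi=0$ and may still have factorially many subgroups.

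Baik, Petri and Raimbault \cite{BPR} took up the problem for right-angled groups. Let $\Gamma$ be a finite simple graph, with a nontrivial group $G_v$ at each vertex $v$. The \emph{graph product} $G$ is the quotient of the free product of the $G_v$ in which $G_u$ and $G_v$ commute whenever $u$ and $v$ are adjacent. It is a \emph{right-angled Artin group} if all $G_v=\Z$, and a \emph{right-angled Coxeter group} if all $G_v=\Z/2$. Call a family of cliques of $\Gamma$ \emph{separated} if they are disjoint and no edge joins two of them. Set
\begin{equation}\label{eq:gamma}
\gamma(G)=\max\ \sum_{i=1}^{p}\Bigl(1-\prod_{v\in C_i}\frac1{|G_v|}\Bigr),
\end{equation}
where the maximum is over all separated families $C_1,\dots,C_p$. Killing the vertex groups outside such a family maps $G$ onto a free product, and this gives the lower bound $\gamma(G)-1$ for the rate. It is proven in \cite{BPR} that the bound is sharp for right-angled Artin groups, and it is conjectured there that it is sharp for infinite right-angled Coxeter groups. The same paper verifies the conjecture for a restricted class of graphs, which includes trees; finer asymptotics for free products of virtually cyclic examples appear in \cite{BPR2}. We settle the general case.

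\begin{introthm}[Theorems \ref{thm:main} and \ref{thm:cyclic}]\label{thm:I}
Let $G$ be an infinite right-angled Coxeter group, or more generally an infinite graph product of finite or cyclic groups. As $n\to\infty$,
\[
a_n(G)=n^{(\gamma(G)-1)\,n}\,e^{O(n)}.
\]
\end{introthm}

This applies to the reflection group of every right-angled hyperbolic polytope of finite volume. For instance, the group of the right-angled dodecahedron has $n^{3n/4}e^{O(n)}$ subgroups of index $n$ (Example \ref{ex:poly}). We know of no earlier determination of the rate for a cocompact real hyperbolic lattice in dimension three or more.

Part of the counting method comes from discrete quantum gravity. Durhuus--Jonsson \cite{DJ} and Benedetti--Ziegler \cite{BZ} showed that only exponentially many manifolds arise from a tree of simplices if one keeps gluing \emph{adjacent} boundary facets. Benedetti and Pavelka \cite{BP} found that less local gluings can be afforded too, provided they are counted in batches. In their setting a batch consists of the $m$ facets glued around one face of codimension three, and the planarity of its link leaves at most $4^m$ choices. The sizes of the batches add up to a linear quantity. Moreover, the order of the batches need not be recorded, because they can be processed in rounds.

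We borrow the rounds, and the batches have an analogue for covers. A cover of a right-angled polytope consists of $n$ copies of the polytope, glued along facets. Our batches are the \emph{walls} of the cover: Once one pair of facets in a wall is glued, the other pairs follow by Durhuus--Jonsson gluings. So a wall of size $m$ has only exponentially many options in $m$, as long as its two sides are already at distance $O(m)$. For any other wall we pay a factor $n$, and speak of a \emph{free} gluing. The main task is to order the walls so that few free gluings occur.

\begin{introthm}[Theorem \ref{thm:construct}]\label{thm:II}
Let $G$ be a graph product of finite groups. Every action of $G$ on $n$ points has a construction of length $O(n)$ with at most $\gamma(G)\,n$ free gluings.
\end{introthm}

The precise meaning of these words is in Definition \ref{def:construction}. Our walls need not be planar, and the role of planarity is taken by a dichotomy (Proposition \ref{prop:dichotomy}): Either the sides of some wall are close to one another, relative to its size, or the smallest wall contains no essential loop. In the latter case that wall has enough corners to pay for its free gluings (Proposition \ref{prop:weight}).

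Some further ingredients have known ancestors. Chapuy and Perarnau \cite{CP} count colored triangulations by combining planar gluings with gluings that cost a factor $n$. Recovering a Schreier graph from few of its edges is the theme of combinatorial cost \cite{Elek}, where commuting generators were exploited in \cite{AGN}; that cost bounds the number of permutation models is shown in \cite{DKP}. Our walls and labels are modeled on the theory of cube complexes \cite{Sageev,HW} and on its extension to graph products \cite{Genevois}. The only result we need to quote is M\"uller's theorem, which gives the lower bound.

\section{Flat sheets versus shortcuts}

Until Theorem \ref{thm:cyclic}, all the groups $G_v$ are finite. We call the vertices of $\Gamma$ \emph{colors}; no color is adjacent to itself. A \emph{letter} of color $v$ is a nontrivial element of $G_v$, and $s=\sum_v(|G_v|-1)$ is the number of letters.

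Fix a left action of $G$ on $X=\{1,\dots,n\}$. An \emph{arc} is a pair $(x,g)$, with $x\in X$ and $g$ a letter. It has \emph{tail} $x$, \emph{head} $gx$, and the color of $g$. Its \emph{reverse} is $(gx,g^{-1})$. A \emph{path} is a possibly empty sequence of arcs, each starting where the previous one ends. Paths may repeat points and arcs.

\begin{definition}[Frame]
A \emph{frame} $Y$ consists of a nonempty set of points of $X$ and of a set of arcs between these points, such that:
\begin{itemize}
\item[(F1)] the reverse of an arc of $Y$ is in $Y$;
\item[(F2)] if $(x,g),(gx,h)\in Y$ have the same color and $hg\ne1$, then $(x,hg)\in Y$;
\item[(F3)] if $(x,g),(x,h)\in Y$ have adjacent colors, then $(hx,g)\in Y$.
\end{itemize}
We write $q_v(x)$ for one plus the number of arcs of $Y$ with color $v$ and tail $x$. The color $v$ is \emph{active} at $x$ if $q_v(x)>1$.
\end{definition}

The set $X$ with all its $sn$ arcs is a frame. In any frame $Y$, a \emph{$v$-sheet} is a connected component for the arcs whose color is adjacent to $v$. A \emph{$v$-block} is a connected component for the arcs whose color is adjacent or equal to $v$. Both may be single points.

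Let $S$ be a $v$-sheet, and let $(x,g)\in Y$ have color $v$ and tail in $S$. By (F3), all arcs $(y,g)$ with $y\in S$ are in $Y$. We call this set of arcs a \emph{bundle}. Again by (F3), the map $y\mapsto gy$ carries the arcs connecting $S$ to arcs with the same letters, and so does its inverse. Hence $gS$ is a $v$-sheet of the same size as $S$. By (F2), any two distinct $v$-sheets in one $v$-block are joined by a bundle.

\begin{definition}[Reduced frame, wall]
A frame is \emph{reduced at $v$} if none of its arcs of color $v$ has both ends in the same $v$-sheet. It is \emph{reduced} if this holds for all $v$. In a reduced frame, a \emph{wall} of color $v$ is a $v$-block $U$ with at least two $v$-sheets. The \emph{arcs of $U$} are its arcs of color $v$. The \emph{size} $m(U)$ is the number of points in one of its sheets.
\end{definition}

Any frame contained in a frame reduced at $v$ is reduced at $v$, since its sheets are smaller. Each arc of a reduced frame is an arc of exactly one wall. Moreover, a point $x$ of a wall has exactly one arc of that wall to each of the other sheets. Indeed, if $(x,g)$ and $(x,h)$ were two of them, the arc $(gx,hg^{-1})$ would have both ends in one sheet. So on a wall of color $v$ with $k$ sheets we have $q_v\equiv k$.

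Let $A$ be the right-angled Artin group of $\Gamma$, with generators $t_v$. In each wall of a reduced frame, number the sheets $1,\dots,k$ in any way. An arc of color $v$ from sheet $i$ to sheet $j$ gets the \emph{label} $t_v^{\,j-i}\in A$. The label of a path is the product, from left to right, of the labels of its arcs. Reversing a path inverts its label.

A $v$-sheet $S$, with its arcs of colors adjacent to $v$, is itself a connected reduced frame. For $u$ adjacent to $v$, it retains all the arcs of color $u$ at its points. Therefore each wall of $S$ has exactly one sheet inside each sheet of the ambient wall. We always give $S$ the induced numbering, so that its arcs keep their labels.

\begin{definition}[Flat frame, shortcut]
A connected, reduced, numbered frame is \emph{flat} if all its closed paths have label $1$. A \emph{shortcut} for a wall $U$ of a reduced frame $Y$ is a path in $Y$ of length at most $2m(U)$ that joins two different sheets of $U$ and uses no arc of $U$.
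\end{definition}

\begin{example}
Let $\Gamma$ be a $4$-cycle and let all $G_v=\Z/2$, so that $G$ is the reflection group of a Euclidean square. Glue copies of the square into an $a\times b$ torus, with $a\le b$ even. In the resulting frame every sheet is a circle, and none is flat. The walls of size $b$ have shortcuts, which go around the torus in the other direction. After cutting the torus along one of them, the sheets of size $a$ crossing it become segments, and these are flat.
\end{example}

\begin{proposition}\label{prop:dichotomy}
Let $Y$ be a reduced, numbered frame with at least one arc. Then either some wall has a shortcut, or some wall has all its sheets flat.
\end{proposition}

\begin{proof}
List the walls as $U_1,\dots,U_N$, with $m(U_1)\le\dots\le m(U_N)$. For a path $c$ and $1\le p\le N+1$, let $\lambda_p(c)$ be the label of $c$ computed by skipping the arcs of $U_1,\dots,U_{p-1}$. Thus $\lambda_1$ is the usual label, and $\lambda_{N+1}$ is always $1$.

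Suppose that some sheet $S$ of $U_1$ is not flat. Choose a spanning tree of $S$. Every closed path in $S$ is, up to backtracking, a product of conjugates of fundamental cycles. So one of these cycles has a nontrivial label, and its length is at most $m(U_1)$. Hence we may choose the largest $p\le N$ for which there is a closed path $c$ of length at most $2m(U_p)$ with $\lambda_p(c)\ne1$. Write $U=U_p$ and $m=m(U)$, and let $v$ be the color of $U$. Since the sizes are nondecreasing, the choice of $p$ gives
\begin{equation}\label{eq:max}
\lambda_{p+1}(c')=1\quad\text{for every closed path $c'$ of length at most $2m$.}
\end{equation}
In particular $\lambda_{p+1}(c)=1$, so $c$ uses an arc of $U$. Changing the starting point of $c$ only conjugates $\lambda_p(c)$. We may therefore write
\[
c=e_1P_1e_2P_2\cdots e_\ell P_\ell,
\]
where the $e_i$ are arcs of $U$ and the paths $P_i$ use no arc of $U$. At most one $P_i$ is longer than $m$. Changing the starting point again, we may assume that $P_1,\dots,P_{\ell-1}$ have length at most $m$.

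Assume that $U$ has no shortcut. Then each $P_i$ starts and ends in the same sheet of $U$. Let $Q_i$ be a path of length less than $m$ in that sheet, with the same endpoints as $P_i$. For $i<\ell$, we apply (\ref{eq:max}) to $P_i$ followed by the reverse of $Q_i$, and obtain
\[
\lambda_p(P_i)=\lambda_{p+1}(P_i)=\lambda_{p+1}(Q_i).
\]
This element commutes with $t_v$, because all colors on $Q_i$ are adjacent to $v$. So if $t_v^{\,b_i}$ is the label of $e_i$, we can move all these labels to the front:
\[
\lambda_p(c)=t_v^{\,b_1+\dots+b_\ell}\,\lambda_{p+1}(P_1)\cdots\lambda_{p+1}(P_\ell)
=t_v^{\,b_1+\dots+b_\ell}\,\lambda_{p+1}(c)=t_v^{\,b_1+\dots+b_\ell}.
\]
Each $e_i$ ends in the sheet where the cyclically next one starts, so $b_1+\dots+b_\ell=0$. This contradicts $\lambda_p(c)\neq1$.
\end{proof}

\begin{lemma}\label{lem:sectors}
Let $U$ be a wall with $k$ sheets in a flat frame $Y$. Deleting the arcs of $U$ splits $Y$ into exactly $k$ components, each containing one sheet of $U$.
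\end{lemma}

\begin{proof}
Every component meets $U$, because $Y$ is connected, and every sheet of $U$ stays connected. It remains to show that different sheets lie in different components.

Let $Z$ be the point set of $Y$. Let $t_u$ move each point of a wall of color $u$ along the arc to the cyclically next sheet, and let it fix all other points. This is a permutation of $Z$, and the element of $G_u$ that it applies at $x$ depends only on the $u$-sheet of $x$. If $u$ and $w$ are adjacent, then $t_w$ preserves all $u$-sheets and $t_u$ preserves all $w$-sheets. Since $G_u$ and $G_w$ commute, so do $t_u$ and $t_w$. We get a right action of $A$ on $Z$, in which the label of any arc sends its tail to its head.

Let $v$ be the color of $U$, let $S$ be a sheet of $U$, and let $f$ be the indicator function of $S$. Lift the action to $Z\times\Z$ by
\[
(x,j)\,t_v=\bigl(xt_v,\ j+f(xt_v)-f(x)\bigr),\qquad (x,j)\,t_u=(xt_u,\ j)\quad\text{for }u\ne v.
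\]
The relations of $A$ still hold, since $f$ is invariant under $t_u$ for $u$ adjacent to $v$. Suppose that a path avoiding the arcs of $U$ leads from $x\in S$ to another sheet of $U$. Close it up with one arc of $U$ and a path in $S$. The label of this closed path sends $(x,0)$ to $(x,1)$, which contradicts flatness.
\end{proof}

\begin{definition}[Corner, weight]
A point $x$ of a reduced frame $Y$ is a \emph{corner} if the colors active at $x$ are pairwise adjacent. Its \emph{weight} is $\omega_Y(x)=\prod_v 1/q_v(x)$ if it is a corner, and $\omega_Y(x)=0$ otherwise.
\end{definition}

For instance, a rectangular grid has four corners, each of weight $\frac14$.

\begin{proposition}\label{prop:weight}
The total weight of a flat frame is at least $1$.
\end{proposition}

\begin{proof}
We use induction on the number of points. A flat frame $Y$ without arcs is a single point of weight $1$, so assume that $Y$ has walls. For a wall $U$, we call the components of Lemma \ref{lem:sectors} its \emph{sectors}, and the complements of its sectors its \emph{branches}.

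Let $U$ have color $v$ and $k$ sheets. Call a sheet $S$ of $U$ \emph{outer} if every color active at a point of $S$ is adjacent or equal to $v$. In that case $\omega_Y=\omega_S/k$ on $S$. The frame $S$ is flat and has fewer points than $Y$. So by induction, an outer sheet has weight at least $1/k$ in $Y$.

We claim that if $S$ is not outer, and $C$ is the sector containing $S$, then $C\setminus S$ contains a branch of some wall. Let $w$ be a color active at some $x\in S$, neither adjacent nor equal to $v$. Let $T$ be the wall of color $w$ through $x$. Since $T$ is connected by arcs of colors other than $v$, it lies in $C$. Likewise, $U$ is connected by arcs of colors other than $w$. Every sector of $U$ different from $C$ is connected, meets $U$, and is disjoint from $T$. Hence $U$ and all these sectors lie in a single sector of $T$. The complement of the latter is contained in $C\setminus S$, which proves the claim.

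Now let $B$ be an inclusion-minimal branch, belonging to a wall with $k$ sheets. By the claim, the $k-1$ sheets of this wall that lie in $B$ are outer. So $B$ has weight at least $(k-1)/k\ge\frac12$. Since every branch contains a minimal one, every branch has weight at least $\frac12$. Finally, consider the remaining sheet of the wall. If it is outer, the $k$ sheets together have weight at least $1$. If it is not, the claim yields a branch disjoint from $B$, and the two branches together have weight at least $1$.
\end{proof}

\section{A sharp factorial bound for graph products}

We now take the frame of all arcs apart, keeping track of what it costs to put it back together. All frames in this section, other than sheets, have point set $X$.

\begin{definition}[Construction]\label{def:construction}
A \emph{gluing} adds a new arc, together with its reverse, to a set of arcs. Let $Y'\subseteq Y$ be frames. A \emph{construction of $Y$ from $Y'$} is a sequence of gluings leading from $Y'$ to $Y$, each of which is declared \emph{free} or \emph{local}. A local gluing must come with a \emph{guide}, that is, a path from the tail of the new arc to its head that uses only arcs already present. The \emph{length} of the construction is the sum of the lengths of its guides. A \emph{construction of the action} is a construction of the frame of all arcs from the frame with no arcs.
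\end{definition}

The intermediate sets of arcs are not required to be frames. Constructions can be concatenated, and then their lengths and their numbers of free gluings add up.

\subsection{Undoing some gluings}

Suppose that two frames $Y'\subseteq Y$ differ only in arcs of color $v$. Let $(x,g)\in Y$ be an arc of color $v$ that is already present, and let $(x,h)\in Y$ have a color adjacent to $v$. Then
\begin{equation}\label{eq:square}
hx\ \longrightarrow\ x\ \longrightarrow\ gx\ \longrightarrow\ hgx=ghx
\end{equation}
is a guide of length three for the arc $(hx,g)$. For a right-angled polytope, this is the gluing of two boundary facets that meet along a ridge. Following a spanning tree of the sheet, we see that once one arc of a bundle is present, all the others can be glued with guides of length three.

\begin{lemma}\label{lem:reduce}
Every frame $Y$ has a construction from some reduced frame $Y'\subseteq Y$, with no free gluings and with length at most four times the number of arcs in $Y\setminus Y'$.
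\end{lemma}

\begin{proof}
Being reduced at $v$ passes to smaller frames, so it suffices to treat one color $v$ at a time. In each $v$-block choose a sheet $S$, and list the distinct $v$-sheets of the block as $g_1S,\dots,g_kS$. Here $g_1=1$, and $g_2,\dots,g_k$ are letters of bundles leaving $S$. Among the arcs of color $v$ in the block, keep only
\[
(g_ix,\ g_jg_i^{-1}),\qquad x\in S,\quad i\ne j.
\]
These belong to $Y$ by (F1) and (F2). Keep also all arcs of the other colors, and call the result $Y'$. It clearly satisfies (F1) and (F2). It satisfies (F3) because we only discarded entire bundles of color $v$. The $v$-sheets have not changed, so $Y'$ is reduced at $v$.

Consider a discarded bundle, with $m$ arcs. Any one of them has a guide in $Y'$ of length at most $m$: Use at most one arc to reach the sheet of its head, and then move inside that sheet. The other arcs are glued by (\ref{eq:square}), skipping those already present as reverses. The total length for this bundle is at most $4m$.
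\end{proof}

Let $S$ be a sheet of a wall $U$ in a reduced frame. To \emph{detach} $S$ means to delete all arcs of $U$ with an end in $S$. This preserves (F1) and (F2). It also preserves (F3), because the deleted arcs form entire bundles of one color. So the result is again a reduced frame.

\begin{lemma}\label{lem:detach}
Let $Y'$ be obtained from a reduced frame $Y$ by detaching a sheet $S$ of a wall $U$. Then $Y$ has a construction from $Y'$ with one free gluing and with length at most three times the number of deleted arcs. If a shortcut for $U$ starts in $S$, the same length can be achieved with no free gluing.
\end{lemma}

\begin{proof}
Let $U$ have $k$ sheets and size $m$, so that $2(k-1)m$ arcs are deleted. First glue one arc of $U$ from $S$ to another sheet $S'$. Then complete its bundle by (\ref{eq:square}). Every arc of $U$ from $S$ to a third sheet now has a guide of length two through $S'$. This restores all deleted arcs. Apart from the first gluing, the length is at most $3(k-1)m$.

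If there is a shortcut from $x\in S$ to a sheet $S'$, start with the arc from $x$ to $S'$. As its guide take the shortcut, followed by a path in $S'$. This adds at most $3m$ to the length, and $3m+3(k-1)m\le 6(k-1)m$.
\end{proof}

\subsection{Bounding the free gluings}

Let $q=(q_v)$ be a vector of positive integers indexed by the colors. The \emph{value} of a clique $C$ is $1-\prod_{v\in C}1/q_v$. Let $\gamma(q)$ be the largest total value of a separated family of cliques. This function is nondecreasing in each coordinate. It vanishes when all $q_v=1$, and it equals $\gamma(G)$ when all $q_v=|G_v|$.

\begin{lemma}\label{lem:gain}
Suppose that $q_v=k\ge2$, and that the neighbors $u$ of $v$ with $q_u>1$ form a possibly empty clique $K$. Let $q'$ be obtained from $q$ by changing $q_v$ to $1$. Then
\[
\gamma(q)-\gamma(q')\ \ge\ \Bigl(1-\frac1k\Bigr)\prod_{u\in K}\frac1{q_u}.
\]
\end{lemma}

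\begin{proof}
Take an optimal family for $q'$. We may assume that it contains no color $u$ with $q'_u=1$, as removing such a color does not change the value. Since $K$ is a clique, it meets at most one member $C$ of the family. If it meets none, set $C=\emptyset$. Let
\[
a=\prod_{u\in C\cap K}\frac1{q_u},\qquad b=\prod_{u\in C\setminus K}\frac1{q_u}.
\]
If $C\subseteq K$, replace $C$ by $C\cup\{v\}$. The family stays separated, and its value for $q$ grows by $a(1-\frac1k)$. Otherwise, replace $C$ by the two cliques $C\setminus K$ and $\{v\}$. Again the family stays separated. Now $b\le\frac12\le1-\frac1k$, so the value grows by
\[
(1-b)+\Bigl(1-\frac1k\Bigr)-(1-ab)=\Bigl(1-\frac1k\Bigr)-b(1-a)\ \ge\ a\Bigl(1-\frac1k\Bigr).
\]
In both cases we conclude with $a\ge\prod_{u\in K}1/q_u$.
\end{proof}

\begin{theorem}\label{thm:construct}
Every action of $G$ on $n$ points has a construction of length at most $4sn$ with at most $\gamma(G)\,n$ free gluings.
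\end{theorem}

\begin{proof}
For a reduced frame $Y$, write $q(x)=(q_v(x))_v$ and set
\[
\Phi(Y)=\sum_{x\in X}\gamma(q(x)).
\]
Then $0\le\Phi(Y)\le\gamma(G)\,n$, and deleting arcs cannot increase $\Phi$. We show by induction on the number of arcs that $Y$ has a construction from the frame with no arcs, with at most $\Phi(Y)$ free gluings, and with length at most three times the number of arcs of $Y$. Together with Lemma \ref{lem:reduce}, this proves the theorem.

If $Y$ has no arcs, there is nothing to do. If some wall has a shortcut, detach the sheet where the shortcut starts. By Lemma \ref{lem:detach} this can be undone without free gluings, and the inductive assumption applies to the smaller frame.

Otherwise, by Proposition \ref{prop:dichotomy}, some wall $U$ has all its sheets flat. Let $v$ be its color and $S_1,\dots,S_k$ its sheets. Detach $S_1,\dots,S_{k-1}$ one after the other, and call the result $Y'$. By Lemma \ref{lem:detach}, we can construct $Y$ from $Y'$ with $k-1$ free gluings and within the allowed length. So it suffices to show that $\Phi(Y)-\Phi(Y')\ge k-1$.

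The passage from $Y$ to $Y'$ changes $q_v(x)$ from $k$ to $1$ for all $x\in U$, and changes no other $q_u(x)$. If $x$ is a corner of the frame $S_i$, then by Lemma \ref{lem:gain} the term $\gamma(q(x))$ drops by at least $(1-\frac1k)\,\omega_{S_i}(x)$. At the other points of $S_i$ the same holds trivially, because their weight is zero. By Proposition \ref{prop:weight},
\[
\Phi(Y)-\Phi(Y')\ \ge\ \Bigl(1-\frac1k\Bigr)\sum_{i=1}^k\ \sum_{x\in S_i}\omega_{S_i}(x)\ \ge\ k-1.\qedhere
\]
\end{proof}

\subsection{Proof of the Main Theorem}

Recording the order of the gluings would cost a factorial factor. As in \cite{DJ,BP}, we avoid this by working in rounds.

\begin{lemma}\label{lem:count}
Let $L$ and $F$ be nonnegative integers. At most $(s+3)^{sn+L}\,n^{F}$ actions of $G$ on $\{1,\dots,n\}$ have a construction of length at most $L$ with at most $F$ free gluings.
\end{lemma}

\begin{proof}
Given such a construction, go through the $sn$ pairs $(x,g)$ in an order fixed once and for all. If $(x,g)$ is the arc of a free gluing, write the symbol $*$. If it is the arc of a local gluing, write the letters along its guide, followed by the symbol $\#$. If it was only added as a reverse, write the symbol $\circ$. Pad the string with $\circ$ to length $sn+L$. Next, list the heads of the arcs marked $*$, in the same fixed order, and pad this list to $F$ entries. There are at most $(s+3)^{sn+L}\,n^F$ such codes.

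The code determines the action. In round zero we learn the heads of the free arcs, and hence those of their reverses. In each later round we consider all local arcs whose word can be traced from the tail along arcs with known heads. The end of the traced path is the head of the arc; this also tells us the reverse arc. These deductions are valid for any action with the given code. By induction on $i$, the arc of the $i$-th gluing is known after round $i$, so eventually all heads are known.
\end{proof}

For the lower bound we use the following consequence of M\"uller's asymptotic formula \cite{Muller}. Let $H=H_1*\dots*H_p$, where each $H_i$ is finite or infinite cyclic, and let $\mu=\sum_i(1-1/|H_i|)-1$, with $1/\infty=0$. If $\mu>0$, then as $n\to\infty$,
\begin{equation}\label{eq:muller}
a_n(H)=n^{\mu n}e^{O(n)}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $G$ be a graph product of finite groups. For all $n\ge1$,
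\[
|\Hom(G,\mathrm{Sym}(n))|\ \le\ (s+3)^{5sn}\,n^{\gamma(G)\,n}.
\]
If $G$ is infinite, then $a_n(G)=n^{(\gamma(G)-1)n}e^{O(n)}$ as $n\to\infty$.
\end{theorem}

\begin{proof}
The inequality follows from Theorem \ref{thm:construct} and Lemma \ref{lem:count}, with $L=4sn$ and $F=\lfloor\gamma(G)\,n\rfloor$. Every subgroup of index $n$ is the stabilizer of the point $1$ in exactly $(n-1)!$ transitive actions. Since $(n-1)!\ge n^n(2e)^{-n}$, we obtain the upper bound on $a_n(G)$.

For the lower bound we argue as in \cite{BPR}. Recall that $a_n(G)\ge a_n(H)$ for every quotient $H$ of $G$. If $G$ is infinite, there are two distinct non-adjacent colors $u$ and $v$, so $\gamma(G)\ge1$. If $\gamma(G)=1$, then $|G_u|=|G_v|=2$. In this case $G$ maps onto the infinite dihedral group $G_u*G_v$, which has subgroups of every index. If $\gamma(G)>1$, take a family $C_1,\dots,C_p$ attaining the maximum in (\ref{eq:gamma}). Then $G$ maps onto the free product of the groups $H_i=\prod_{v\in C_i}G_v$, and (\ref{eq:muller}) applies with $\mu=\gamma(G)-1$.
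\end{proof}

The constant above depends on the orders of the vertex groups, so one cannot simply let them tend to infinity. Instead, we trade each infinite cyclic group for two involutions. This recovers in particular the growth rate of right-angled Artin groups found in \cite{BPR}.

\begin{theorem}\label{thm:cyclic}
Let $G$ be an infinite graph product of finite or infinite cyclic groups. Define $\gamma(G)$ by $(\ref{eq:gamma})$, with $1/\infty=0$. Then $a_n(G)=n^{(\gamma(G)-1)n}e^{O(n)}$ as $n\to\infty$.
\end{theorem}

\begin{proof}
Suppose that $G_v=\langle t\rangle$ is infinite. Given an action on $n$ points, call sheets the orbits of the subgroup $N$ generated by the $G_u$ with $u$ adjacent to $v$. Each orbit of $\langle t,N\rangle$ is a disjoint union of sheets $S,tS,\dots,t^{k-1}S$. Let $\alpha$ exchange $t^ix$ and $t^{i+1}x$ for all $x\in S$ and all even $i$ with $0\le i\le k-2$. Let $\beta$ do the same for odd $i$. Both permutations fix all remaining points, and both commute with $N$. So we obtain an action of the graph product in which $G_v$ is replaced by $\Z/2*\Z/2$.

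To recover $t$, record for each point whether $t$ moves it like $\alpha$, or like $\beta$, or whether it lies in the last sheet of its orbit. This gives at most $3^n$ options. On each last sheet, $t$ is determined by the image of its smallest point, since $t$ commutes with $N$. This image lies in the same orbit of $\langle\alpha,\beta,N\rangle$, and the product of the sizes of these orbits is at most $2^n$. So at most $6^n$ old actions yield the same new one.

Repeat this for all infinite vertex groups. We arrive at a graph product $G'$ of finite groups, with
\[
|\Hom(G,\mathrm{Sym}(n))|\le e^{O(n)}\,|\Hom(G',\mathrm{Sym}(n))|.
\]
Its graph is obtained from $\Gamma$ by splitting each color with infinite group into two non-adjacent twins. We claim that $\gamma(G')\le\gamma(G)$. Take a separated family for $G'$. If it contains both twins of $v$, each of them is a clique of the family by itself, since twins have the same neighbors. We replace these two cliques, of value $\frac12$ each, by the clique $\{v\}$, of value $1$. Every other member projects to a clique of $\Gamma$ of no smaller value. The resulting family is separated, which proves the claim. The upper bound now follows from Theorem \ref{thm:main}.

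The lower bound is proven as before, taking $H_i=\Z$ whenever $C_i$ contains a color with infinite group. If $\gamma(G)=1$, then $G$ maps onto $\Z$ or onto $\Z/2*\Z/2$.
\end{proof}

\begin{corollary}
Let $G$ be as in Theorem \ref{thm:cyclic}. If a subgroup of index $m$ maps onto the free group $F_r$, then $r\le(\gamma(G)-1)\,m+1$.
\end{corollary}

\begin{proof}
We may assume $r\ge1$. Counting the actions in which the first generator is an $n$-cycle gives $a_n(F_r)\ge(n!)^{r-1}$. Since $a_{mn}(G)\ge a_n(F_r)$, letting $n\to\infty$ yields $r-1\le(\gamma(G)-1)\,m$.
\end{proof}

\begin{example}\label{ex:poly}
The reflection group of a right-angled hyperbolic polytope is the right-angled Coxeter group of the adjacency graph of its facets.
\begin{itemize}
\item For a $p$-gon, $p\ge5$, the graph is a $p$-cycle. Together with the unused vertex that follows it, a clique takes up two vertices and has value $\frac12$, or three vertices and has value $\frac34$. Since $p$ is a sum of twos and threes, $\gamma=p/4$. The rate $p/4-1$ is minus the Euler characteristic, as expected from \cite{LiSh}.
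\item For the ideal octahedron, the graph is that of the cube. Four independent vertices give the value $2$. A family containing an edge can only use, besides it, the ends of the opposite edge, so its value is at most $\frac32$. Hence $a_n=n^{n}e^{O(n)}$.
\item For the compact dodecahedron, the graph is that of the icosahedron. Removing a triangle and its neighbors leaves a triangle, so the best family containing a triangle has value $\frac78+\frac78$. Removing an edge and its neighbors leaves $K_4$ minus an edge, so the best family containing a two-element clique has value $\frac34+\frac12+\frac12$. Single vertices alone give at most $\frac32$. Hence $\gamma=\frac74$ and $a_n=n^{3n/4}e^{O(n)}$.
\end{itemize}
\end{example}

\begin{remark}
Theorem \ref{thm:I} leaves the exponential factor undetermined: We do not know whether $\bigl(a_n(G)/(n!)^{\gamma(G)-1}\bigr)^{1/n}$ always converges. Also, in Example \ref{ex:poly} the subgroups that provide the lower bound all contain reflections. For torsion-free subgroups, that is, for hyperbolic manifolds covering the polytope, our result is only an upper bound. It would be interesting to find their exact rate, already for the dodecahedron.
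\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{AGN} M.~Ab\'ert, T.~Gelander, N.~Nikolov, \emph{Rank, combinatorial cost, and homology torsion growth in higher rank lattices}, Duke Math. J. 166 (2017), 2925--2964.

\bibitem{BPR} H.~Baik, B.~Petri, J.~Raimbault, \emph{Subgroup growth of right-angled Artin and Coxeter groups}, J. London Math. Soc. 101 (2020), 556--588.

\bibitem{BPR2} H.~Baik, B.~Petri, J.~Raimbault, \emph{Subgroup growth of virtually cyclic right-angled Coxeter groups and their free products}, Combinatorica 39 (2019), 779--811.

\bibitem{BP} B.~Benedetti, M.~Pavelka, \emph{2-LC triangulated manifolds are exponentially many}, arXiv:2106.12136 (2021).

\bibitem{BZ} B.~Benedetti, G.~M.~Ziegler, \emph{On locally constructible spheres and balls}, Acta Math. 206 (2011), 205--243.

\bibitem{CP} G.~Chapuy, G.~Perarnau, \emph{On the number of coloured triangulations of $d$-manifolds}, Discrete Comput. Geom. 65 (2021), 601--617.

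\bibitem{DJ} B.~Durhuus, T.~Jonsson, \emph{Remarks on the entropy of 3-manifolds}, Nuclear Phys. B 445 (1995), 182--192.

\bibitem{DKP} K.~Dykema, D.~Kerr, M.~Pichot, \emph{Sofic dimension for discrete measurable groupoids}, Trans. Amer. Math. Soc. 366 (2014), 707--748.

\bibitem{Elek} G.~Elek, \emph{The combinatorial cost}, Enseign. Math. 53 (2007), 225--235.

\bibitem{Genevois} A.~Genevois, \emph{Cubical-like geometry of quasi-median graphs and applications to geometric group theory}, PhD thesis, arXiv:1712.01618 (2017).

\bibitem{HW} F.~Haglund, D.~T.~Wise, \emph{Special cube complexes}, Geom. Funct. Anal. 17 (2008), 1551--1620.

\bibitem{Hall} M.~Hall, \emph{Subgroups of finite index in free groups}, Canad. J. Math. 1 (1949), 187--190.

\bibitem{LiSh} M.~W.~Liebeck, A.~Shalev, \emph{Fuchsian groups, coverings of Riemann surfaces, subgroup growth, random quotients and random walks}, J. Algebra 276 (2004), 552--601.

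\bibitem{LS} A.~Lubotzky, D.~Segal, \emph{Subgroup Growth}, Progress in Mathematics 212, Birkh\"auser, 2003.

\bibitem{Muller} T.~M\"uller, \emph{Subgroup growth of free products}, Invent. Math. 126 (1996), 111--131.

\bibitem{MP} T.~W.~M\"uller, J.-C.~Puchta, \emph{Character theory of symmetric groups and subgroup growth of surface groups}, J. London Math. Soc. 66 (2002), 623--640.

\bibitem{Sageev} M.~Sageev, \emph{Ends of group pairs and non-positively curved cube complexes}, Proc. London Math. Soc. 71 (1995), 585--617.

\end{thebibliography}

\end{document}
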